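# The worst attack on proof-of-stake longest chains with network delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a longest-chain protocol, a payment becomes safe only gradually, and one wants to know the probability that it can still be reverted after time $T$. For proof-of-stake, the worst attack and this probability were known when messages arrive instantly. With a network delay, only bounds were available. We solve the problem in the Poisson model, for every delay and for adversaries who do not see future elections. We prove that one simple attack is optimal for all parameters and all $T$. The kernel method then gives an explicit Laplace transform for the settlement time. Throughout the security region, the error is asymptotic to $Ce^{-\gamma T}$, and we determine $C$ and $\gamma$. The exponent $\gamma$ is always strictly smaller than that of Nakamoto's private attack.

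## 1. Introduction

A blockchain is a growing random tree. Elected participants add blocks to it, and an honest participant extends the longest chain that it has seen. In proof-of-stake protocols such as Ouroboros Praos (David, Gaži, Kiayias, and Russell, 2018) and Snow White (Daian, Pass, and Shi, 2019), a dishonest winner can extend all chains at once. We use the Poisson model of Dembo, Kannan, Tas, Tse, Viswanath, Wang, and Zeitouni (2020), with the network represented by the usual constraint on depths.

**Definition 1.1.** Fix rates $\lambda,\alpha>0$, a delay $\Delta>0$, and $L\ge0$. At time $-L$ the tree consists of a root, of depth $0$. *Honest events* and *adversarial events* then occur as independent Poisson processes of rates $\lambda$ and $\alpha$.

- At an adversarial event, every block receives finitely many new children, at least two.
- At an honest event, the adversary chooses a viable block, which receives one child, called *honest*.

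A block is *viable* at time $t$ if its depth is at least $P(t)$, the largest depth of an honest block born by time $t-\Delta$ (or $0$ if there is none). An *attack* is a possibly randomized rule for these choices that uses only the events seen so far.

The first rule is no restriction, since an unwanted adversarial block can simply be kept secret. We study a payment issued at time $0$, so the adversary has time $L$ to prepare.

**Definition 1.2.** A block is *young* if it is born after time $0$. The tree is *unsettled* at time $t\ge0$ if the viable blocks have no common young ancestor, where a block counts as its own ancestor. The *settlement time* $\Lambda$ is the supremum of the unsettled times. The *settlement error* is
$$\varepsilon_L(T)=\sup_{\text{attacks}}\mathbb P(\Lambda>T).$$

**Link with earlier work.** The protocol is secure when
$$\delta:=1-\alpha\left(\Delta+1/\lambda\right)>0,$$
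and this threshold is sharp (Dembo et al., 2020; Gaži, Kiayias, and Russell, 2020). It is also the threshold of the private attack of Nakamoto (2008). Inside the security region, the worst attack has been found in three of the four basic settings:

| | no delay | delay $\Delta>0$ |
|---|---|---|
| proof-of-work | Dembo et al. (2020) | Cao and Guo (2025) |
| proof-of-stake | Blum et al. (2020) | this article |

The results on proof-of-work measure latency in blocks, while those on proof-of-stake measure it in time.

Blum, Kiayias, Moore, Quader, and Russell (2020) obtain an exact recursion for the *reach* and the *margin*, two statistics going back to Kiayias, Russell, David, and Oliynykov (2017). Kiayias, Quader, and Russell (2020) extend it to simultaneous honest leaders. They handle delays by a reduction to the synchronous case, which gives exponential upper bounds. The sharpest bounds with delay that we know of are the computable ones of Gaži, Ren, and Russell (2023). These works determine neither the worst attack nor the true exponent when $\Delta>0$.

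**Why a pathwise comparison cannot work.** Without delay, the attack of Blum et al. is optimal on every sequence of events. With delay, no such attack exists.

Take $L=0$, $\Delta=10$, and honest events at times $1,7,30,50,70,\dots$ The second honest block can go beside the first or on top of it. These choices give $\Lambda=40$ and $\Lambda=11$, respectively. Now add an adversarial event at time $10$ and an honest event at time $13$. The first choice gives at most $40$, while the second allows $60$. The best move at time $7$ thus depends on the future.

**The solution: a correlation inequality and the kernel method.** We show that, after time $0$, stacking honest blocks never pays on average. The main step uses the Harris inequality. The optimal attack is then described by a Markov process with two counters and one clock, which we solve by generating functions.

**Plan of the article.** Section 2 describes the attack, and Section 3 proves that it is optimal (Theorem 3.1). Section 4 gives the law of the settlement time (Theorem 4.1). Section 5 gives the asymptotics of the error and a bound valid for every $T$ (Theorem 5.2). Section 6 discusses the scope of these results.

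## 2. The balancing attack

Let $\ell_1$ be the height of the tree, and let $H$ be the largest depth of an honest block (or $0$). Call a level $\ell\le\ell_1$ *contested* if the blocks of depth $\ell$ have no common young ancestor. If a level is not contested, no deeper level is. Hence the contested levels are $0,\dots,\ell_2$ for some $\ell_2\le\ell_1$, and
$$\text{the tree is unsettled at time } t\iff \ell_2\ge P(t).$$
Up to time $0$ we have $\ell_2=\ell_1$.

**Lemma 2.1 (Evolution of the heights).** After time $0$, the following holds.

1. An adversarial event increases both $\ell_1$ and $\ell_2$ by one.
2. An honest block may be given any depth $d$ with $P(t)<d\le\ell_1+1$. It leaves $\ell_2$ unchanged unless $d=\ell_2+1\le\ell_1$. In that case $\ell_2$ increases by at most one, and the adversary can force an increase.

*Proof.* After an adversarial event, the common ancestors of level $\ell+1$ are exactly the former common ancestors of level $\ell$. This proves the first claim.

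An honest block changes only level $d$. A contested level stays contested, and a level consisting of one young block is not contested. So $\ell_2$ can change only if $d=\ell_2+1\le\ell_1$.

In that case, let $w$ be the common young ancestor of level $d$ closest to the root. As level $d-1$ is contested, one of its blocks does not descend from $w$. Taking this block as the parent makes level $d$ contested. ∎

We define the *reach*, the *margin*, and the *clock* at time $t$ by
$$\rho=\ell_1-H,\qquad \mu=\min(\ell_2-H,0),\qquad x=\min\{u\ge0: P(t+u)=H\}\in[0,\Delta].$$

**Definition 2.2.** The *balancing attack* gives a new honest block depth $H+1$ if $x=0$, or if $t\le0$ and $\rho=0$. Otherwise it gives the block depth $H$. The parent is chosen so as to increase $\ell_2$ whenever this is possible at that depth.

The idea of letting a concurrent honest block help the shorter branch also appears in Kiayias, Quader, and Russell (2020) and in Cao and Guo (2025).

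To describe the dynamics, put
$$\mathsf h(\rho,\mu)=\begin{cases}(\rho-1,\,0)&\text{if }\mu=0<\rho,\\ ((\rho-1)^+,\,\mu-1)&\text{otherwise.}\end{cases}$$
Let $X=(\rho,\mu,x)$ be the Markov process whose clock decreases at unit speed until it reaches $0$, and whose jumps are as follows.

| event | new state |
|---|---|
| adversarial | $(\rho+1,\ \min(\mu+1,0),\ x)$ |
| honest, $x>0$ | $(\rho,0,x)$ if $\mu\ge-1$, and unchanged otherwise |
| honest, $x=0$ | $(\mathsf h(\rho,\mu),\ \Delta)$ |

The interval of length $\Delta$ opened by a jump of the third kind is a *window*. We say that $X$ is *alive* if $\mu=0$, or if $\mu=-1$ and $x>0$.

**Proposition 2.3 (Dynamics of the attack).** Under the balancing attack, $(\rho,\mu,x)$ evolves after time $0$ as $X$. The tree is unsettled exactly when $X$ is alive.

*Proof.* The jumps follow from Lemma 2.1. If $\mu=0$, then $\ell_2\ge H\ge P(t)$. If $\mu<0$, then $H$ has increased since time $0$. After time $0$ it increases only when $P(t)=H$, and then by one. So $P(t)=H-1$ if $x>0$, and $P(t)=H$ if $x=0$. The claim follows. ∎

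Let $\Lambda(\rho,\mu,x)$ be the supremum of the alive times of $X$ started from $(\rho,\mu,x)$, with $\sup\emptyset=-\infty$. For real $T$, set
$$V_T(\rho,\mu,x)=\mathbb P\big(\Lambda(\rho,\mu,x)>T\big).$$

## 3. Optimality of the balancing attack

In this section $\delta$ may have any sign.

**Theorem 3.1 (The worst attack).** The balancing attack maximizes $\mathbb P(\Lambda>T)$ simultaneously for all $T\ge0$. Thus
$$\varepsilon_L(T)=\mathbb E\,V_T(\rho_0,0,x_0),$$
where $\rho_0$ and $x_0$ are its reach and clock at time $0$. Moreover, $\varepsilon_L(T)$ is non-decreasing in $L$.

A general attack can have many honest levels in transit at once, so one clock does not describe it. We will extend $V_T$ to these larger states and show that no move increases the extension in expectation.

### 3.1 Three comparisons

**Lemma 3.2 (Comparison of states).**

1. $V_T(\rho,\mu,x)$ is non-increasing in $T$ and non-decreasing in $\rho$, $\mu$, and $x$.
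2. $V_T(\mathsf h(\rho,\mu),\Delta)\le V_T(\rho,\mu,0)$.
3. $V_T(\rho,-1,\Delta)\le V_T(\rho,0,0)$.

*Proof.* Monotonicity in $T$ is clear. Each jump is monotone in $(\rho,\mu)$, and the clock does not depend on $(\rho,\mu)$. This gives monotonicity in $\rho$ and $\mu$.

Jumps of the first two kinds never decrease $\rho$ or $\mu$. So if $x'>x$, the process started from $(\rho,\mu,x')$ is, at time $x'-x$, in a state $(\rho',\mu',x)$ with $\rho'\ge\rho$ and $\mu'\ge\mu$. The Markov property gives monotonicity in $x$.

Similarly, after its first honest event, the process started from $(\rho,\mu,0)$ has clock $\Delta$ and counters at least $\mathsf h(\rho,\mu)$. This gives the second claim.

For the third, let $D_{k,x}\le\infty$ be the time that reach and clock take to go from $(k,x)$ to $(0,0)$. A margin equal to $0$ stays $0$ during this time. A passage from $(k+\rho,x)$ must first visit $(\rho,0)$, and this takes a time distributed as $D_{k,x}$. Therefore
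$$\Lambda(k+\rho,0,x)\overset{d}{=}D_{\rho,0}+\Lambda(k,0,x),\tag{1}$$
where here and below the summands are independent.

Now drive the processes started from $(\rho,-1,\Delta)$ and $(0,-1,\Delta)$ by the same events. Their margins and clocks agree until the margin reaches $0$, and their reaches differ by at most $\rho$. If the margin never reaches $0$, they have the same alive times. Otherwise we apply (1) at the time it does. Together with the second claim, this gives, in the stochastic order,
$$\Lambda(\rho,-1,\Delta)\preceq D_{\rho,0}+\Lambda(0,-1,\Delta)\preceq D_{\rho,0}+\Lambda(0,0,0)\overset d=\Lambda(\rho,0,0).\qquad∎$$

### 3.2 A potential for arbitrary trees

The *state* of a tree at time $t$ is $S=(\rho,g)$, where
$$g(u)=\ell_2-P(t+\min(u,\Delta)),\qquad u\ge0.$$
This non-increasing step function is known at time $t$. Its last jump is at $x$ (it is constant if $x=0$), and $\mu=\min(g(\Delta),0)$. The tree is unsettled when $g(0)\ge0$.

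Between events, $g$ is shifted. An adversarial event leads to $(\rho+1,g+1)$. By Lemma 2.1, an honest event that raises $H$ by $j\in\{0,\dots,\rho+1\}$ leads to
$$\big((\rho-j)^+,\ g+\eta-j\mathbf 1_{[\Delta,\infty)}\big),\qquad \eta\in\{0,1\},\tag{2}$$
and $\eta=0$ whenever $g(0)<0$.

We define a potential $U_T(S)$. If $\mu=0$ or $x=0$, let $U_T(S)=V_T(\rho,\mu,x)$.

If $\mu<0<x$, draw fresh events on $(0,\infty)$, and let $N(u)$ count the adversarial ones in $(0,u]$. Let $\sigma$ be the first time $u$ of an event, of either type, with $g(u)+N(u-)\ge0$. At an adversarial event $u<\min(\sigma,x)$ we have $g(u)+N(u)\le0$ and $g(u)\ge\mu+1$. Hence
$$\mu+N(u)\le-1\qquad\text{for all }u<\min(\sigma,x).\tag{3}$$
When $\sigma<x$, put $\theta=\min\{u>\sigma:g(u)+N(\sigma-)<0\}$. By (3), $\theta\le x$.

We let $U_T(S)$ be the mean of the following payoff. The payoff is $1$ if $g(u)+N(u)\ge0$ for some $u\in[0,\min(\sigma,x))$ with $u>T$. Otherwise it is
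$$\begin{cases}V_{T-\sigma}\big(\rho+N(\sigma),\,0,\,\theta-\sigma\big)&\text{if }\sigma<x,\\ V_{T-x}\big(\rho+N(x),\,\mu+N(x),\,0\big)&\text{if }\sigma>x.\end{cases}$$

Call $S$ *simple* if $g$ has exactly one jump, of size one. For a simple state with $\mu<0$, the process $X$ reaches margin $0$ before time $x$ exactly when $\sigma<x$. It then does so at time $\sigma$, and $\theta=x$. So the strong Markov property gives
$$U_T(S)=V_T(\rho,\mu,x)\qquad\text{for simple }S.\tag{4}$$

**Lemma 3.3 (Stacking does not pay).** Let $S=(\rho,g)$ have margin $\mu<0$, and put $S^+=((\rho-1)^+,\,g-\mathbf 1_{[\Delta,\infty)})$. Then
$$\text{(a)}\quad U_T(S)\le V_T(\rho,0,0),\qquad\qquad\text{(b)}\quad U_T(S^+)\le U_T(S).$$

*Proof.* If $x=0$, both claims follow from Lemma 3.2 and (4). Assume $x>0$.

(a) Run $X$ from $(\rho,-1,x)$ on the same events. It is alive throughout $[0,x)$. If $\sigma<x$, its state at time $\sigma$ is $(\rho+N(\sigma),0,x-\sigma)$. At time $x$, its reach is $\rho+N(x)$ and its margin is at least $-1$. By (3) and $\theta\le x$, we get $U_T(S)\le V_T(\rho,-1,x)$. Parts 1 and 3 of Lemma 3.2 finish the proof.

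(b) Use the same events for $S$ and $S^+$. Let
$$B=\{\sigma<x\}\cup\{g(u)+N(u)\ge0\text{ for some }u\in[0,x)\text{ with }u>T\}.$$
The two profiles agree on $[0,\Delta)$ and $\theta\le x$, so the two payoffs are equal on $B$.

On $B^c$, the payoff of $S$ is
$$V_{T-x}(\rho+N(x),\mu+N(x),0)\ge V_T(\rho,\mu,0).\tag{5}$$
For $S^+$, the mean payoff on $B^c$ given the events up to time $x$ is $f(N(x))$, where
$$f(n)=V_{T-x}\big((\rho-1)^++n,\ \min(\mu-1+n,0),\ \Delta-x\big).$$
If $x=\Delta$, this is the definition. If $x<\Delta$, it follows from (4), because the state reached at time $x$ is simple.

The function $f$ is non-decreasing, and $B$ is preserved when events are added. The Harris inequality states that bounded increasing functionals of a Poisson process are non-negatively correlated (Last and Penrose, 2017, Theorem 20.4). It gives
$$\mathbb E\big[f(N(x));B^c\big]\le\mathbb P(B^c)\,\mathbb Ef(N(x)).$$
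At time $x$, the process $X$ started from $((\rho-1)^+,\mu-1,\Delta)$ dominates the argument of $V_{T-x}$ in $f(N(x))$. Hence
$$\mathbb Ef(N(x))\le V_T\big((\rho-1)^+,\mu-1,\Delta\big)\le V_T(\rho,\mu,0),$$
by part 2 of Lemma 3.2. Comparing with (5) proves (b). ∎

### 3.3 Proof of Theorem 3.1

**After time 0.** Consider an event that occurs in state $S$. Write $e=1$ if it is adversarial and $e=0$ if it is honest. Define a reference value $U^*_T(S,e)$ by cases.

- **(A)** If $x=0$, it is $V_T$ at the state to which $X$ jumps from $(\rho,\mu,0)$.
- **(B)** If $x>0$ and $g(0)\ge0$, it is $V_T(\rho+e,0,\vartheta)$, where $\vartheta=\min(x,\inf\{u:g(u)<0\})$.
- **(C)** If $x>0$ and $g(0)<0$, it is $U_T(\rho+e,g+e)$.

Let $\xi$ be the time of the first event, and let $E$ be the event that $g(u)\ge0$ for some $u\in[0,\xi)$ with $u>T$. Conditioning on the first event in the definition of $U_T$ gives
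$$U_T(S)=\mathbb E\Big[\mathbf 1_E+\mathbf 1_{E^c}\,U^*_{T-\xi}\big((\rho,g(\xi+\cdot)),e\big)\Big].\tag{6}$$

We claim that every state $S'$ that the adversary can produce at an event satisfies
$$U_T(S')\le U^*_T(S,e).\tag{7}$$
Primes refer to $S'$, and $j$ is as in (2), with $j=0$ for an adversarial event.

*Case (A).* An adversarial event gives equality. At an honest event we have $j\ge1$, and there are three subcases.

- If $\mu<0$, then $S'$ results from $j$ applications of $S\mapsto S^+$. Lemma 3.3(b) and (4) give $U_T(S')\le U_T(S^+)=U^*_T(S,0)$.
- If $\mu=\rho=0$, then $S'$ is the simple state with parameters $(0,-1,\Delta)$, and equality holds.
- If $\mu=0<\rho$, then $\rho'\le\rho-1$. Lemma 3.3(a), or the definition if $\mu'=0$, gives $U_T(S')\le V_T(\rho-1,0,\Delta)=U^*_T(S,0)$.

*Case (B).* Again there are three subcases.

- If $\mu'<0$, Lemma 3.3(a) gives $U_T(S')\le V_T(\rho+e,0,0)\le U^*_T(S,e)$.
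- If $\mu'=0$ and $j\ge1$, then $H+j\le\ell_2'\le\ell_1$, so $j\le\rho$. Lemma 3.2 gives $U_T(S')=V_T(\rho-j,0,\Delta)\le V_T(\rho,0,0)\le U^*_T(S,0)$.
- If $\mu'=0$ and $j=0$, then $g(\Delta)\ge-1$. So $\vartheta=x=x'$, and equality holds.

*Case (C).* An adversarial event gives equality. At an honest event $\eta=0$, and we apply Lemma 3.3(b) $j$ times.

This proves (7). By (6), (7), and induction on $n$, the following holds for every $S$, every real $T$, and every attack: the probability of being unsettled at some time later than $T$ and before the $n$-th event is at most $U_T(S)$. Let $n\to\infty$. The margin at time $0$ is $0$, so every attack satisfies
$$\mathbb P(\Lambda>T)\le\mathbb E\,V_T(\rho,0,x),\tag{8}$$
where $(\rho,x)$ is its own reach and clock at time $0$.

**Up to time 0.** Order the pairs $(\rho,x)$ lexicographically. By Lemma 3.2, $V_T(\rho,0,x)$ is non-decreasing in this order.

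An honest event leads to $((\rho-j)^+,\Delta)$ for some $j\ge1$ or, if $x>0$, may leave the pair unchanged. The largest possible result is
$$\phi(\rho,x)=\begin{cases}(0,\Delta)&\text{if }\rho=0,\\(\rho-1,\Delta)&\text{if }\rho>0,\ x=0,\\(\rho,x)&\text{if }\rho>0,\ x>0,\end{cases}$$
and this is the move of the balancing attack. The map $\phi$, adversarial events, and the passage of time all preserve the order. So the balancing attack maximizes $(\rho,x)$ at time $0$ on every sequence of events. By Proposition 2.3, it also achieves equality in (8).

Finally, the initial pair $(0,0)$ is minimal, so starting earlier can only increase $(\rho_0,x_0)$. ∎

**Remark 3.4.** Definition 1.1 lets the adversary pick a parent at the very moment of an honest election. For $L=0$, the balancing attack does not need this power, because its chosen parent always has depth $P(t)$. It suffices to delay each honest block by $\Delta$, show the chosen parent to everyone, and break ties in its favour.

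Now take the message-passing form of the model of Dembo et al., in the decentralized limit where each honest block has a new author. Its executions satisfy the constraints of Definition 1.1, and its adversary may deliver everything at time $0$ and start afresh. Its settlement error therefore lies between $\varepsilon_0(T)$ and $\varepsilon_L(T)$, and equals $\varepsilon_0(T)$ when $L=0$.

## 4. Generating functions

From now on we assume $\delta>0$. We write $\nu=\lambda+\alpha$ and, for $s>0$,
$$Y(z)=s+\alpha-\alpha z,\qquad \psi(z)=\frac{\lambda e^{-\Delta Y(z)}}{\lambda+Y(z)},\qquad m(v)=1+\lambda\int_0^\Delta e^{vt}\,dt.$$

A *round* starts with clock $0$, waits for an honest event, and ends with the ensuing window. If it has duration $\tau$ and contains $K$ adversarial events, then $\mathbb E[e^{-s\tau}z^K]=\psi(z)$ and $\mathbb EK=1-\delta$.

The passage time $D=D_{1,0}$ is thus the busy period of a stable M/G/1 queue whose services are rounds. Its transform $b=b(s)=\mathbb Ee^{-sD}\in(0,1)$ is the smallest positive root of the *kernel equation*
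$$z=\psi(z).\tag{9}$$
We put $y=Y(b)$. Since $\mathbb ED=(\Delta+1/\lambda)/\delta$, we have $y/s\to1/\delta$ as $s\to0$.

Finally, define $c_0=1$ and
$$\sum_{n\ge1}c_n(s)z^n=\frac{z\,m(\lambda+\alpha z)}{\psi(z)-z}.\tag{10}$$
As $1/\psi$ is entire in $(s,z)$, each $c_n$ is entire in $s$. For instance, $c_1=(s+\nu)e^{(s+\nu)\Delta}/\lambda$.

**Theorem 4.1 (Law of the settlement time).** Under the balancing attack, for $s>0$,
$$\mathbb Ee^{-s\Lambda}=1-s\int_0^\infty e^{-sT}\varepsilon_L(T)\,dT=\frac{\delta\,b\,I_L(s)}{(1-b)\,m(\lambda+\alpha b)\displaystyle\sum_{n\ge0}\frac1{c_n(s)}},$$
where $I_L(s)=\mathbb E[b^{\rho_0}e^{-yx_0}]$. Without preparation, $I_0=1$. The formula also holds for $\varepsilon_\infty=\sup_L\varepsilon_L$, with
$$I_\infty(s)=\frac{\delta\,y}{s}\cdot\frac{m(\lambda+\alpha b-s)}{m(\nu)}.\tag{11}$$

The proof cuts the trajectory into an initial piece, a sequence of cycles, and a final piece.

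### 4.1 The cycles

Call an honest event *critical* if it occurs when $\rho=x=0$. Each unit of reach, whether present initially or gained later, postpones the next critical event by an independent copy of $D$. So the time from $(\rho,x)$ to the next critical event has transform
$$b^\rho e^{-yx}\frac{\lambda}{\lambda+y}.\tag{12}$$
Just after a critical event, the state is $(0,-n,\Delta)$ for some *altitude* $n\ge1$. By (12) and (9), the time between consecutive critical events has transform $b$.

While the margin stays negative, $\rho-\mu$ changes only at critical events. Once the margin reaches $0$, it stays there until the next critical event. The altitude therefore either rises by one or falls back to $1$. Such a fall is a *catastrophe* in the sense of Banderier and Wallner (2017), and we use their decomposition of a path into a sequence of pieces that each end with a catastrophe. Here the weights depend on the altitude, and we have to compute them.

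Start from $(0,-1,\Delta)$. Let $\Pi_n$ be the transform of the time of the $n$-th critical event, restricted to the event that the margin stays negative until then. Put $\Pi_0=1$. The time of the first catastrophe has the defective transform
$$F(s)=\sum_{n\ge1}(b\,\Pi_{n-1}-\Pi_n).\tag{13}$$

**Lemma 4.2 (Weight of an ascent).** We have $\Pi_n=1/c_n$.

*Proof.* While $\mu<0$, the pair $(\mu,x)$ evolves without reference to $\rho$. Kill it when $\mu$ reaches $0$. To go from $(-i,0)$ to $(-k,0)$, with $i\le k$, it must visit every intermediate state $(-l,0)$. The transform of this passage therefore has the form $W_i/W_k$, with $W_0=0$, $W_1=1$, and $W_k>0$ for $k\ge1$.

A window opened from $(-k,0)$ starts at margin $-k-1$. The process survives it in two ways.

- The window contains $i<k$ adversarial events. This has probability $p_i$ and leads to $(-k-1+i,0)$.
- The window contains exactly $k$ adversarial events, and its last event is adversarial. This has probability $q_k$ and leads to $(-1,0)$.

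Conditioning on the time of the last event in the second case, we find
$$p(z)=\sum_{i\ge0}p_iz^i=e^{\alpha\Delta(z-1)},\qquad q(z)=\sum_{k\ge1}q_kz^k=\int_0^\Delta\alpha z\,e^{\alpha t(z-1)}e^{-\nu(\Delta-t)}\,dt.$$
Consequently
$$p(z)-q(z)=e^{-\nu\Delta}m(\lambda+\alpha z),\qquad \lambda e^{-s\Delta}p(z)=(\lambda+Y(z))\,\psi(z).\tag{14}$$

A first-step decomposition of the passage from $(-k,0)$ to $(-k-1,0)$ gives, for $k\ge1$,
$$(s+\nu)W_k=\alpha W_{k-1}+\lambda e^{-s\Delta}\Big(\sum_{i<k}p_iW_{k+1-i}+q_k\Big).$$
By (14), the formal series $W(z)=\sum_kW_kz^k$ satisfies
$$(\lambda+Y(z))\,W(z)\,\frac{\psi(z)-z}{z}=\lambda e^{-(s+\nu)\Delta}m(\lambda+\alpha z).$$
Comparing with (10), we get $(s+\nu)W_n-\alpha W_{n-1}=\lambda e^{-(s+\nu)\Delta}c_n$.

If the margin stays negative, the $n$-th critical event is the first visit to margin $-n-1$. A trajectory leading there consists of an empty window, a passage from $(-1,0)$ to $(-n,0)$, any number of upward excursions from $(-n,0)$, and an honest event. Thus
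$$\Pi_n=e^{-(s+\nu)\Delta}\cdot\frac1{W_n}\cdot\frac{\lambda}{s+\nu-\alpha W_{n-1}/W_n}=\frac1{c_n}.\qquad∎$$

### 4.2 The final piece

**Lemma 4.3 (After the last catastrophe).** Starting from $(0,-1,\Delta)$,
$$\mathbb E\big[e^{-s\Lambda};\ \mu\text{ never reaches }0\big]=\frac{\delta\,e^{-y\Delta}}{m(\lambda+\alpha b)}.$$

*Proof.* Call the end of a window a *closing* if the margin is then $-1$. On the event considered, $\Lambda$ is the time of the last closing.

For the killed process started from $(-k,0)$, let $Z_k$ be the expected sum of $e^{-st}$ over closings $t>0$, and put $Z_0=0$. Closings are at least $\Delta$ apart, so $(Z_k)$ is bounded. As in the previous proof,
$$(s+\nu)Z_k=\alpha Z_{k-1}+\lambda e^{-s\Delta}\Big(\sum_{i<k}p_iZ_{k+1-i}+q_k(1+Z_1)\Big).$$
So $Z(z)=\sum_kZ_kz^k$ satisfies, for $0<|z|<1$,
$$(\lambda+Y(z))\,Z(z)\,\frac{\psi(z)-z}{z}=\lambda e^{-s\Delta}\big(p(z)Z_1-q(z)(1+Z_1)\big).$$
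We apply the kernel method (see Banderier and Flajolet, 2002). Setting $z=b$ cancels the left side, so $1+Z_1=p(b)/(p(b)-q(b))$.

From $(0,-1,\Delta)$, survival requires the first window to be empty. By (14), the expected sum over all closings is
$$e^{-(s+\nu)\Delta}(1+Z_1)=\frac{e^{-y\Delta}}{m(\lambda+\alpha b)}.$$

It remains to multiply by the probability that the process is never alive after a given closing. Let $K_1,K_2,\dots$ count the adversarial events in the subsequent rounds. The process is never alive again exactly when $K_1+\dots+K_n<n$ for all $n$. For i.i.d. non-negative integers of mean less than one, the ballot theorem (Takács, 1967) gives this event probability $1-\mathbb EK_1=\delta$. ∎

### 4.3 The initial piece

**Lemma 4.4 (Unlimited preparation).** As $L\to\infty$, the pair $(\rho_0,x_0)$ converges in total variation, and the limit satisfies (11).

*Proof.* Before time $0$, the pair $(\rho,x)$ regenerates at its visits to $(0,\Delta)$. The cycle length is absolutely continuous, and it has finite mean because $\mathbb ED<\infty$. This gives convergence to a stationary law.

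Apply the generator $\mathcal G$ of this process to the bounded function $f(\rho,x)=b^\rho e^{-yx}$:
$$\mathcal Gf=y\mathbf 1_{x>0}f+\alpha(b-1)f+\lambda(f\circ\phi-f).$$
The kernel equation gives $e^{-y\Delta}/b=1+y/\lambda$. Hence
$$\mathcal Gf=sf-\mathbf 1_{\rho=0}\Big(y\mathbf 1_{x=0}+\lambda\big(e^{-yx}-e^{-y\Delta}\big)\Big).\tag{15}$$

The time spent at $\rho=0$ splits into stretches that start at $(0,\Delta)$ and end at the next event. Their lengths are exponential with rate $\nu$. So the stationary law satisfies $\mathbb P(x\le t\mid\rho=0)=e^{-\nu(\Delta-t)}$ for $0\le t\le\Delta$. Given $\rho=0$, the large bracket in (15) therefore has mean
$$ye^{-\nu\Delta}+\lambda\int_0^\Delta ye^{-yt}e^{-\nu(\Delta-t)}\,dt=ye^{-\nu\Delta}m(\nu-y).$$
Since $\mathbb E\,\mathcal Gf=0$ and $\nu-y=\lambda+\alpha b-s$, the mean $\mathbb Ef$ is a constant multiple of $(y/s)\,m(\lambda+\alpha b-s)$. Letting $s\to0$ shows that the constant is $\delta/m(\nu)$. ∎

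*Proof of Theorem 4.1.* The first critical event after time $0$ leads to $(0,-1,\Delta)$, and so does every catastrophe. Combining (12), Lemma 4.3, and (9), we obtain
$$\mathbb Ee^{-s\Lambda}=\frac{\Phi_L(s)}{1-F(s)},\qquad\text{where}\quad\Phi_L(s)=\frac{\delta\,b\,I_L(s)}{m(\lambda+\alpha b)}.\tag{16}$$
For $s>0$ we have $\Pi_n\le b^n$, so (13) can be rearranged as $1-F=(1-b)\sum_{n\ge0}\Pi_n$. Theorem 3.1 and Lemmas 4.2 and 4.4 complete the proof. ∎

## 5. Asymptotics

We now continue the transforms to $s=-r<0$. For $0\le v<\lambda$, put
$$z(v)=\frac{\lambda e^{v\Delta}}{\lambda-v},\qquad r(v)=v-\alpha\big(z(v)-1\big),\qquad r^*=\max_vr(v).$$
The function $r(v)$ is strictly concave, vanishes at $0$ with slope $\delta>0$, and tends to $-\infty$ as $v\to\lambda$. So each $r\in[0,r^*)$ is attained at two points $v_-<v_+$. The numbers $z_\pm=z(v_\pm)$ are the positive roots of (9) at $s=-r$.

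Truncating the busy period generation by generation shows that $\mathbb Ee^{rD}$ is the limit of the iterates of $\psi$ from $0$. Hence $b(-r)=z_-$, and $b$ is analytic for $\operatorname{Re}s>-r^*$.

As $r$ goes from $0$ to $r^*$, the root $z_-$ increases from $1$ and $z_+$ decreases, towards a common limit greater than $1$. There is thus a unique $r^\circ\in(0,r^*)$ at which
$$z_-^2=z_+.$$

**Lemma 5.1 (The dominant singularity is a pole).** We have $F(0)=1-\delta/m(\nu)$. For $0\le r<r^*$, the value $F(-r)$ is finite if and only if $r<r^\circ$. Consequently, there is a unique $\gamma\in(0,r^\circ)$ such that
$$F(-\gamma)=\sum_{n\ge1}\left(\frac{b(-\gamma)}{c_{n-1}(-\gamma)}-\frac1{c_n(-\gamma)}\right)=1.\tag{17}$$

*Proof.* The transform $\Pi_n$ is dominated by $b^n$, so it is analytic for $\operatorname{Re}s>-r^*$. The identity $c_n\Pi_n=1$ therefore extends to this half-plane. Each term of (13) is the transform of a positive measure, so (13) remains valid at $s=-r$, possibly with infinite sum.

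Fix $r\in[0,r^*)$. The series $\psi$ has positive coefficients and converges beyond $z_+$. By strict convexity, $\psi'(z_-)<1<\psi'(z_+)$, and $|\psi(z)|<|z|$ for $z_-<|z|<z_+$.

By Rouché's theorem, $z_-$ is the only root of (9) in $|z|<z_+$. By the strict triangle inequality, $z_+$ is the only root on $|z|=z_+$. Extracting coefficients in (10) gives
$$c_n=A_-z_-^{-n}-A_+z_+^{-n}+o(z_+^{-n}),\qquad A_\pm=\frac{m(\lambda+\alpha z_\pm)}{|1-\psi'(z_\pm)|}>0.$$
The leading terms cancel in $z_-c_n-c_{n-1}$. So the $n$-th term of (13) is
$$\frac{z_-c_n-c_{n-1}}{c_nc_{n-1}}\sim\frac{A_+(z_+-z_-)}{A_-^2\,z_-}\left(\frac{z_-^2}{z_+}\right)^n.$$
This proves the criterion for finiteness.

At $r=0$ we have $z_-=1$ and $\psi'(1)=1-\delta$. The series then telescopes to $1-1/A_-=1-\delta/m(\nu)$. Finally, $F(-r)$ is continuous and strictly increasing on $[0,r^\circ)$, and it tends to infinity at $r^\circ$ by monotone convergence. ∎

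**Theorem 5.2 (Asymptotics of the settlement error).** Let $\gamma$ be given by (17) and $\Phi_L$ by (16). For $0\le L\le\infty$,
$$\varepsilon_L(T)\sim\frac{\Phi_L(-\gamma)}{\gamma\,|F'(-\gamma)|}\,e^{-\gamma T}\qquad\text{as }T\to\infty.$$
Moreover, for every $T\ge0$,
$$\varepsilon_L(T)\le\frac{m(\nu)}{\delta}\,\Phi_L(-\gamma)\,e^{-\gamma T}.$$

*Proof.* The decomposition behind (16) gives $\Lambda=\Sigma+\Theta$ with independent summands. Here $\Sigma$ is the total length of the cycles. The variable $\Theta$ is the length of the initial and final pieces, and it has transform $\Phi_L/(1-F(0))$.

We first check that $\mathbb Ee^{r\Theta}<\infty$ for $r<r^*$. By (11), $\Phi_\infty$ continues analytically along $(-r^*,\infty)$. By Landau's theorem, the abscissa of convergence of the transform of a positive measure is a singularity (Widder, 1941). This settles the case $L=\infty$.

For finite $L$, note that $z_-\ge e^{v_-\Delta}$. So $z_-^{\rho}e^{v_-x}$ is non-decreasing in the lexicographic order, and Section 3.3 gives $I_L(-r)\le I_\infty(-r)$.

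The variable $\Sigma$ is the lifetime of a terminating renewal process whose step law is absolutely continuous, with transform $F$. By Lemma 5.1, $F(-\gamma)=1$ and $F'(-\gamma)$ is finite. Under these conditions, Cramér's estimate (Feller, 1971, §XI.6) states that
$$\mathbb P(\Sigma>t)\sim\frac{1-F(0)}{\gamma\,|F'(-\gamma)|}\,e^{-\gamma t}.$$

Let $\Sigma_n$ be the end of the $n$-th cycle. The process $e^{\gamma\Sigma_n}$, set to $0$ after termination, is a martingale of mean one. The maximal inequality gives $\mathbb P(\Sigma>t)\le e^{-\gamma t}$ for all real $t$.

Now take $t=T-\Theta$ and average over $\Theta$. This gives the upper bound directly, and the asymptotic formula by dominated convergence. ∎

The private attack tries to overtake the honest chain with a chain that contains no young honest block. It reaches the correct security threshold, but never the correct exponent.

**Corollary 5.3 (Private attacks are exponentially weaker).** Fix $r$ with $\gamma<r<r^*$. Under any attack, the probability that a chain with no young honest block ends at a viable block at some time after $T$ is $O(e^{-rT})$. This is exponentially smaller than $\varepsilon_L(T)$.

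*Proof.* Let $(\rho,x)$ be the reach and clock at time $0$. Run the clock $x_t$ of $X$ from $x$, and let $w(t)$ count the windows opened in $(0,t]$. Let $N(t)$ count the adversarial events in $(0,t]$.

Each completed window forces $P$ up by one. So $P(t)\ge H(0)+w(t)-1$ for $t\ge\Delta$. The chain in question has length at most $H(0)+\rho+N(t)$. It can therefore end at a viable block only if $M_t:=\rho+N(t)-w(t)\ge-1$.

By the computation giving (15) for positive reach, $e^{rt}z_-^{M_t}e^{v_-x_t}$ is a non-negative local martingale. By Section 3.3, its initial mean is at most $I_\infty(-r)$. For $T\ge\Delta$, the maximal inequality bounds the probability by $z_-I_\infty(-r)e^{-rT}$. ∎

**Remark 5.4.** Take one election every $20$ seconds on average, a delay of $2$ seconds, and $10\%$ adversarial stake. In units of $20$ seconds, this is $(\lambda,\alpha,\Delta)=(0.9,0.1,0.1)$. Numerical evaluation gives $\gamma\approx0.296$ and $r^*\approx0.382$. Asymptotically, each tenfold reduction of the error costs about $156$ seconds, whereas the exponent $r^*$ would suggest about $121$.

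## 6. Conclusion

We found the optimal attack on proof-of-stake longest chains with bounded delay, the law of the resulting settlement time, and the sharp asymptotics of the error. By Remark 3.4 and Theorem 5.2, $\gamma$ is also the exact exponent in the decentralized message-passing model.

Our adversary does not see future elections. Some protocols reveal all or part of the leader schedule in advance, and the example in the introduction shows that this can help once $\Delta>0$. For such adversaries, $\varepsilon_L(T)$ is only a lower bound on the error, and the exact value remains open. We have not treated confirmation rules that count blocks instead of time.
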